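\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\veps}{\varepsilon}
\newcommand{\real}{\operatorname{Re}}

\title{A short proof of the stability of nonlocal equilibria\\ that approximate travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nonlocal parabolic equation whose equilibria in $\bR$ are the profiles of a bistable travelling wave. Arrieta, L\'opez-Fern\'andez and Zuazua proved that in a bounded interval it has a unique equilibrium, which approaches the wave as the interval grows and is asymptotically stable in long intervals. We give a short proof of this theorem, under the same hypotheses and with the same description of the spectrum. The nonlocal term is replaced by a free constant, and the eigenvalues become the zeros of a holomorphic function that converges to the identity. Discrete approximation theory, exponential dichotomies and Fredholm indices are not needed. We also obtain an exponential bound for the error in the speed, and a short proof of the companion theorem in the real line.
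\end{abstract}

\noindent\textbf{Key words.} travelling waves, bistable equations, freezing method, nonlocal eigenvalue problem, asymptotic stability.

\smallskip
\noindent\textbf{AMS subject classifications.} 35K57, 35C07, 35B35.

\section{Introduction}

This paper deals with the approximation of the travelling wave of the reaction--diffusion equation
\begin{equation}\label{original}
u_t=u_{xx}+f(u),\quad x\in\bR,\ t>0,\qquad u(\cdot,0)=u_0,
\end{equation}
where $f\in C^1(\bR)$ is bistable: for some $\alpha\in(0,1)$,
\begin{equation}\label{bistable}
f(0)=f(1)=0,\quad f'(0)<0,\quad f'(1)<0,\quad f<0\ \text{in }(0,\alpha),\quad f>0\ \text{in }(\alpha,1).
\end{equation}
The wave is a solution $\Phi_\infty(x-c_\infty t)$ whose profile increases from $0$ to $1$. Thus $(\Phi,c)=(\Phi_\infty,c_\infty)$ solves
\begin{equation}\label{ode}
\Phi''+c\,\Phi'+f(\Phi)=0 .
\end{equation}

A moving front leaves any fixed computational window, and its speed is not known beforehand. The freezing method of Beyn and Th\"ummler \cite{BT} and Rowley et al.\ \cite{RKML} lets the solution choose the speed of its own frame. Put $G(u)=\int_0^uf$ and $\langle g,h\rangle=\int gh\,dx$, and write $\|\cdot\|_m$ for the $L^m$ norm. Multiplying \eqref{ode} by $\Phi'$ gives $c_\infty=-G(1)/\|\Phi_\infty'\|_2^2$. This suggests the equation
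\begin{equation}\label{line}
v_t=v_{xx}+\Lambda(v)v_x+f(v),\quad x\in\bR,\ t>0,\qquad v(\cdot,0)=u_0,
\end{equation}
where $\Lambda$ is one of the functionals
\[
\lambda(v)=-\frac{G(1)}{\|v_x\|_2^2},\qquad
\tilde\lambda(v)=-\frac{\langle f(v),v_x\rangle}{\|v_x\|_2^2}.
\]
In an interval of length $r=b-a$, with boundary values $0$ and $1$, the two functionals agree and the problem is
\begin{equation}\label{interval}
\left\{
\begin{array}{l}
v_t=v_{xx}+\lambda(v)v_x+f(v),\qquad a<x<b,\ t>0,\\[3pt]
v(a,t)=0,\quad v(b,t)=1.
\end{array}\right.
\end{equation}

These problems were analyzed by Arrieta, L\'opez-Fern\'andez and Zuazua \cite{ALZ}; see also their note \cite{ALZnote}.\footnote{Statement numbers for \cite{ALZ} refer to the arXiv version. The constant written there as $F(1)$ in the nonlocal equations is to be read as $G(1)$, as in the proof of \cite[Lemma 4.9]{ALZ}. This is the sign for which the profile is stationary.} Their main theorem says that \eqref{interval} has a unique equilibrium $\Phi_r$ with values in $[0,1]$, that $\Phi_r$ tends to $\Phi_\infty$ as $r\to\infty$, and that $\Phi_r$ is asymptotically stable for large $r$. More precisely, in a half plane determined by the spectral gap of the wave, the linearization has a single eigenvalue, which is simple and negative and tends to $0$.

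The difficult part is the spectral statement, because the linearization is nonlocal and not selfadjoint. In \cite{ALZ} it is written as a first order system and shown to be Fredholm of index zero. Vainikko's theory of regular convergence \cite{Vai} is then applied, with the help of a theorem of Beyn and Rottmann-Matthes \cite{BR} that rests on exponential dichotomies. The Krein--Rutman theorem enters in finding the sign of the eigenvalue. We know of no other proof. The stability results in \cite{Th,BO} concern a different phase condition, which uses a fixed template function.

We will prove the whole theorem by elementary means. The eigenvalue equation has the form
\[
(L_0^r-\mu)w+\pi_r(w)\Phi_r'=0,
\]
where $L_0^r$ is a differential operator and $\pi_r$ is a linear functional. We replace $\pi_r(w)$ by a free constant $\tau$, which leaves a linear ordinary differential equation. One energy identity shows that, for large $r$, its solutions $(w,\tau)$ with $w(a)=w(b)=0$ are the multiples of a single pair $(w_\mu,\tau_\mu)$, close to $(\Phi_\infty',\mu)$. The eigenvalues are therefore the zeros of
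\[
E_r(\mu)=\tau_\mu-\pi_r(w_\mu),\qquad\text{and}\qquad E_r(\mu)\to\mu\quad\text{as }r\to\infty .
\]
By Rouch\'e's theorem there is exactly one zero, and it is negative because $E_r(0)>0$.

Adding a scalar unknown and a scalar condition is a classical device, known as bordering or as a Grushin problem \cite{SZ}. Bordered systems are used for truncated waves in \cite{Be,Th}, and counting eigenvalues in long intervals as zeros of a holomorphic function is familiar from the theory of the Evans function \cite{SS}. From \cite{ALZ} we keep four observations, all proved again below: an equilibrium has equal slopes at the two ends; this orders the orbits of different equilibria; the limit functional $\pi_\infty$ vanishes at $\Phi_\infty'$; and testing the linearization against $\Phi_r'$ leaves only a boundary term.

The other parts of the theorem also have short proofs. Schauder's theorem replaces the shooting argument for existence; fixed point methods for fronts in bounded intervals go back at least to \cite{BNS}. Convergence follows from a differential inequality, which gives an exponential rate for the speed as well. The only results on travelling waves that we quote are the classical ones for the local equation \eqref{original} in $\bR$, which \cite{ALZ} also takes as known.

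Section~\ref{sec:known} recalls those results. Section~\ref{sec:line}, which is not used afterwards, proves the convergence theorem of \cite{ALZ} for \eqref{line}. Section~\ref{sec:equi} treats the existence, uniqueness and convergence of $\Phi_r$, and Section~\ref{sec:stab} its stability, see Theorem~\ref{th:main}. Section~\ref{sec:open} contains some final comments.

\section{Known facts on the original problem}\label{sec:known}

Set $\beta=\min\{-f'(0),-f'(1)\}$ and $p_\infty=\Phi_\infty'$.

\begin{theorem}[Fife--McLeod \cite{FM}, Henry \cite{He}]\label{th:known}
Assume \eqref{bistable}.

\noindent (i) For exactly one $c=c_\infty$, equation \eqref{ode} has a solution $\Phi_\infty$ in $\bR$ with $\Phi_\infty'>0$, $\Phi_\infty(-\infty)=0$ and $\Phi_\infty(+\infty)=1$. It is unique once we require $\Phi_\infty(0)=1/2$.

\noindent (ii) The operator $L_0^\infty w=w''+c_\infty w'+f'(\Phi_\infty)w$ in $L^2(\bR)$, with domain $H^2(\bR)$, satisfies
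\begin{equation}\label{gap}
\sigma(L_0^\infty)\cap\{\real\mu>-\nu\}=\{0\}
\end{equation}
for some $\nu\in(0,\beta]$. From now on $\nu$ is the largest such number.

\noindent (iii) Let $u_0$ be continuous, with $0\le u_0\le1$ and $\limsup_{x\to-\infty}u_0<\alpha<\liminf_{x\to+\infty}u_0$. Then \eqref{original} has a unique bounded classical solution, $0\le u\le 1$, and there is $x_0\in\bR$ such that for every $\omega\in(0,\nu)$
\begin{equation}\label{FM}
|u(x,t)-\Phi_\infty(x-c_\infty t-x_0)|\le C_\omega e^{-\omega t},\qquad x\in\bR,\ t\ge0 .
\end{equation}
\end{theorem}

Part (i), and part (iii) for some $\omega>0$, are in \cite{FM}. Part (ii) and the range of $\omega$ come from \cite[Section 5.4, the appendix to Chapter 5, and Exercise 6 of Section 5.1]{He}.

In the phase plane of \eqref{ode}, the points $(0,0)$ and $(1,0)$ are saddles whose eigendirections have nonzero slopes. Hence $p_\infty$ and its first two derivatives decay exponentially, and for some $\kappa>0$
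\begin{equation}\label{saddle}
p_\infty\ge\kappa\,\Phi_\infty(1-\Phi_\infty).
\end{equation}

If $\Phi$ is any solution of \eqref{ode}, then $p=\Phi'$ satisfies $p''+cp'+f'(\Phi)p=0$. This gives the Wronskian identity
\begin{equation}\label{wronskian}
W'=e^{cx}p\,\big(w''+cw'+f'(\Phi)w\big),\qquad\text{where }W=e^{cx}(pw'-p'w).
\end{equation}

\begin{lemma}\label{lem:limit}
Let $\real\mu>-\nu$. If $(w,\tau)\in H^2(\bR)\times\bC$ and $(L_0^\infty-\mu)w+\tau p_\infty=0$, then $(w,\tau)$ is a multiple of $(p_\infty,\mu)$.
\end{lemma}

\begin{proof}
If $\mu\ne0$, then $w-(\tau/\mu)p_\infty$ is in the kernel of $L_0^\infty-\mu$, which is trivial by \eqref{gap}.

If $\mu=0$, we may take $w$ and $\tau$ real. The positive function $q=e^{c_\infty x}p_\infty$ has derivative $-e^{c_\infty x}f(\Phi_\infty)$, so it first increases and then decreases. Hence $q\in L^\infty$ and $q'\in L^1$, and
\[
W=q\,(w'+c_\infty w)-q'w\in L^2(\bR)+L^1(\bR).
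\]
By \eqref{wronskian}, $W'=-\tau qp_\infty$, so $W$ is monotone. Therefore $W\equiv0$, which gives $\tau=0$ and $(w/p_\infty)'=0$.
\end{proof}

\section{The nonlocal problem in the real line}\label{sec:line}

By a solution of \eqref{line} we mean a bounded classical solution for which $t\mapsto\Lambda(v(t))$ is defined and continuous in $[0,\infty)$. The next statement is \cite[Theorems 3.3 and 3.4]{ALZ}. As in that paper, $v$ is obtained by translating $u$. The uniform $L^1$ bounds on $u_x$ and $u_{xx}$ used there are replaced by one $L^2$ estimate.

\begin{theorem}\label{th:line}
Let $u_0$ be as in Theorem~\ref{th:known}(iii), with $u_0'\in L^2(\bR)$. If $\Lambda=\tilde\lambda$, assume also $u_0'\in L^1(\bR)$. Then \eqref{line} has exactly one solution, namely
\begin{equation}\label{shift}
v(x,t)=u(x+\gamma(t),t),\qquad\gamma(t)=\int_0^t\Lambda(u(s))\,ds .
\end{equation}
There is $x^*\in\bR$ such that for every $\omega\in(0,\nu)$
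\[
|\Lambda(v(t))-c_\infty|+\|v(t)-\Phi_\infty(\cdot-x^*)\|_\infty\le C_\omega e^{-\omega t},\qquad t\ge0 .
\]
\end{theorem}

\begin{proof}
Let $u_0'\in L^m$, $m\in\{1,2\}$. The difference quotients of $u$ in $x$ solve linear heat equations with uniformly bounded potentials, so $\|u_x(t)\|_m\le e^{Ct}\|u_0'\|_m$. Differentiating Duhamel's formula in $x$ then gives $u_x\in C([0,\infty);L^m)$. Also $\|u_x(t)\|_2>0$, since otherwise $u$ would be constant in $x$ at all later times, contrary to \eqref{FM}. Thus $\Lambda(u(t))$ is continuous. As $\Lambda$ is translation invariant, \eqref{shift} solves \eqref{line}. Conversely, if $v$ is a solution, then $v(x-\int_0^t\Lambda(v(s))\,ds,t)$ solves \eqref{original}, so $v$ is given by \eqref{shift}.

Put $U(x,t)=u(x+c_\infty t+x_0,t)$ and $z=U-\Phi_\infty$. By \eqref{FM}, both $z$ and $z_t-z_{xx}-c_\infty z_x=f(U)-f(\Phi_\infty)$ are $O(e^{-\omega t})$, uniformly in $x$. Duhamel's formula on $[t-1,t]$ shows that $h=z_x$ satisfies $\|h(t)\|_\infty\le Ce^{-\omega t}$ for $t\ge1$. Moreover,
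\[
h_t=h_{xx}+c_\infty h_x+f'(U)h+\big(f'(U)-f'(\Phi_\infty)\big)p_\infty .
\]
Since $\omega<\beta$, there is $R\geq 1$ such that $f'(U)\le-\omega$ when $|x|\ge R$ and $t\ge R$. Using $\|p_\infty\|_1=1$, we get for almost every $t\ge R$
\[
\frac12\frac{d}{dt}\|h\|_2^2\le-\omega\|h\|_2^2+C\|h\|_\infty^2+C\|h\|_\infty\le-\omega\|h\|_2^2+Ce^{-\omega t}.
\]
Hence $\|h\|_2^2\le Ce^{-\omega t}$, and
\[
\big|\,\|u_x\|_2^2-\|p_\infty\|_2^2\,\big|\le2\|h\|_\infty+\|h\|_2^2\le Ce^{-\omega t}.
\]
If $u_0'\in L^1$, the limits $u(\pm\infty,t)$ exist, and by \eqref{FM}
\[
\langle f(u),u_x\rangle=G(u(+\infty,t))-G(u(-\infty,t))=G(1)+O(e^{-\omega t}).
\]
For both functionals we conclude that $\Lambda(v(t))=\Lambda(u(t))=c_\infty+O(e^{-\omega t})$. Then $\gamma(t)=c_\infty t+A+O(e^{-\omega t})$ for a constant $A$. Since $\Phi_\infty$ is Lipschitz, \eqref{FM} gives the estimate for $v$ with $x^*=x_0-A$.
\end{proof}

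\section{Equilibria of the nonlocal problem in a bounded interval}\label{sec:equi}

An \emph{equilibrium} will be a stationary solution $\Phi$ of \eqref{interval} with $0\le\Phi\le1$. It solves \eqref{ode} with $c=\lambda(\Phi)$, so it is of class $C^3$.

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:mono}
Every equilibrium satisfies $\Phi'>0$ in $[a,b]$ and $\Phi'(a)=\Phi'(b)$.
\end{lemma}

\begin{proof}
Since $\Phi$ is not constant, $\Phi'$ and $f(\Phi)$ have no common zero. In particular $\Phi'(a),\Phi'(b)>0$. The energy $H=\frac12(\Phi')^2+G(\Phi)$ satisfies $H'=-c(\Phi')^2$. So $H$ is monotone, and $H(b)-H(a)=-c\|\Phi'\|_2^2=G(1)$, which means $\Phi'(a)=\Phi'(b)$.

Suppose that $\Phi'$ vanishes, and let $x_1$ and $x_2$ be its first and last zeros. Then $\Phi''(x_1)\le0\le\Phi''(x_2)$, so $f(\Phi(x_1))>0>f(\Phi(x_2))$, that is, $\Phi(x_2)<\alpha<\Phi(x_1)$. As $G$ decreases in $[0,\alpha]$ and increases in $[\alpha,1]$,
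\[
H(x_2)<G(0)<H(a),\qquad H(x_1)<G(1)<H(b).
\]
This contradicts the monotonicity of $H$.
\end{proof}

We may therefore write $\Phi'=P(\Phi)$, where $P\in C[0,1]$ satisfies
\begin{equation}\label{orbit}
P>0\ \text{ and }\ P'=-c-f/P\ \text{ in }(0,1),\qquad P(0)=P(1).
\end{equation}
Note that $r=\int_0^1du/P$ and $\|\Phi'\|_2^2=\int_0^1P\,du$. The orbit $P_\infty$ of the travelling wave also satisfies \eqref{orbit}, with $c=c_\infty$ and $P_\infty(0)=0$. We compare orbits by an integrating factor, as in \cite{FM}.

\begin{lemma}\label{lem:order}
If $(P,c)$ and $(\tilde P,\tilde c)$ satisfy \eqref{orbit}, then $d=P-\tilde P$ is everywhere positive, everywhere negative, or identically zero in $[0,1]$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{diff}
d'=\tilde c-c+gd,\qquad g=f/(P\tilde P).
\end{equation}
Hence $D(u)=d(u)\exp(-\int_\alpha^ug)$ is monotone in $(0,1)$, and $|D|\le|d|$ by \eqref{bistable}. If $d(0)=d(1)\neq0$, then $D$ has the sign of this number near both ends, hence everywhere. If $d(0)=d(1)=0$, then $D$ tends to $0$ at both ends, hence $D\equiv0$.
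\end{proof}

\begin{theorem}\label{th:exist}
In every bounded interval, \eqref{interval} has exactly one equilibrium, and it is strictly increasing.
\end{theorem}

\begin{proof}
Two equilibria have the same value $r$ of $\int_0^1du/P$. By Lemma~\ref{lem:order} they have the same $P$, and $P$ determines $\Phi$ through $x-a=\int_0^{\Phi(x)}du/P$.

For existence, let $\mathcal K$ be the closed convex set of all $v\in C^1[a,b]$ with $0\le v\le1$, $v(a)=0$ and $v(b)=1$. The Cauchy--Schwarz inequality gives $\|v'\|_2^2\ge1/r$, so $|\lambda(v)|\le r|G(1)|$ in $\mathcal K$. Let $k=\max_{[0,1]}|f'|$ and define $y=Tv$ by the linear problem
\[
-y''-\lambda(v)y'+ky=f(v)+kv,\qquad y(a)=0,\quad y(b)=1 .
\]
The right hand side lies in $[0,k]$, so $y\in\mathcal K$ by the maximum principle. Then $|(y'+\lambda(v)y)'|\le k$, and $y'=1/r$ at some point, so $T(\mathcal K)$ is bounded in $C^2[a,b]$. Thus the continuous map $T:\mathcal K\to\mathcal K$ has relatively compact range. By Schauder's theorem it has a fixed point, which is an equilibrium.
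\end{proof}

\subsection{Convergence to the travelling wave as the interval grows}

Let $\Phi_r$ be the equilibrium in an interval of length $r$, placed so that $\Phi_r(0)=1/2$. We call this interval $(a,b)=(a(r),b(r))$, denote the orbit by $P_r$, and put
\[
c_r=\lambda(\Phi_r),\qquad p_r=\Phi_r',\qquad\theta_r=p_r(a)=p_r(b)>0 .
\]
We extend $\Phi_r$ to $\bR$ by the constants $0$ and $1$, and $p_r$ by $0$. In what follows, $C$ does not depend on $r$.

\begin{theorem}\label{th:conv}
There are $C,\eta>0$ such that
\begin{equation}\label{rate}
|c_r-c_\infty|+\|P_r-P_\infty\|_\infty\le Ce^{-\eta r},\qquad r\ge1 .
\end{equation}
As $r\to\infty$, we have $a(r)\to-\infty$, $b(r)\to+\infty$ and
\[
\|\Phi_r-\Phi_\infty\|_{W^{1,\infty}(\bR)}+\|p_r-p_\infty\|_{L^2(\bR)}\to0 .
\]
\end{theorem}

\begin{proof}
The function $d=P_r-P_\infty$ equals $\theta_r$ at both ends, so it is positive by Lemma~\ref{lem:order}. Put $\delta=c_\infty-c_r$. By \eqref{diff}, $d'\le\delta$ in $(0,\alpha]$ and $d'\ge\delta$ in $[\alpha,1)$. Therefore
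\[
0<d(u)\le\theta_r+\delta u\ \text{ in }[0,\alpha],\qquad 0<d(u)\le\theta_r-\delta(1-u)\ \text{ in }[\alpha,1].
\]
At $u=\alpha$ these give $-\theta_r/\alpha<\delta<\theta_r/(1-\alpha)$, and so $|\delta|+\|d\|_\infty\le C\theta_r$.

Next we bound $\theta_r$. Since $c_r\int_0^1P_r=-G(1)=c_\infty\int_0^1P_\infty$, we have $|c_r|\le|c_\infty|$. In $[0,\alpha]$, \eqref{orbit} gives $\theta_r\le P_r(u)+|c_\infty|u$, while \eqref{saddle} gives $u\le CP_\infty(u)\le CP_r(u)$. Thus $\theta_r+u\le CP_r(u)$ there. In the same way $\theta_r+1-u\le CP_r(u)$ in $[\alpha,1]$. Hence
\[
r=\int_0^1\frac{du}{P_r(u)}\le C\log\Big(1+\frac1{\theta_r}\Big),
\]
and \eqref{rate} follows.

For each $u\in(0,1)$, the point $\Phi_r^{-1}(u)=\int_{1/2}^uds/P_r(s)$ of $(a,b)$ now tends to $\Phi_\infty^{-1}(u)$. So $a\to-\infty$, $b\to+\infty$, and $\Phi_r\to\Phi_\infty$ pointwise. The convergence is uniform, because all these functions increase from $0$ to $1$ and the limit is continuous. Almost everywhere in $\bR$,
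\[
|p_r-p_\infty|\le\|d\|_\infty+|P_\infty(\Phi_r)-P_\infty(\Phi_\infty)|,
\]
so $\|p_r-p_\infty\|_\infty\to0$. Finally, $\|p_r-p_\infty\|_2^2\le2\|p_r-p_\infty\|_\infty$, since $\|p_r\|_1=\|p_\infty\|_1=1$.
\end{proof}

\section{Asymptotic stability of the equilibria}\label{sec:stab}

The linearization of \eqref{interval} at $\Phi_r$ is the operator
\[
L^rw=L_0^rw+\pi_r(w)\,p_r
\]
in the complex space $L^2(a,b)$, with domain $D_r=H^2(a,b)\cap H_0^1(a,b)$, where
\[
L_0^rw=w''+c_rw'+f'(\Phi_r)w,\qquad\pi_r(w)=-2c_r\frac{\langle w',p_r\rangle}{\|p_r\|_2^2}.
\]
We define $\pi_\infty$ by the same formula. Since $|c_r|\le|c_\infty|$ and $\|\pi_r(w)p_r\|_2\le2|c_r|\,\|w'\|_2$,
\begin{equation}\label{lower}
\|L^rw-w''\|_2\le C\|w\|_{H^1}.
\end{equation}
In particular $L^r$ has compact resolvent, and its spectrum consists of eigenvalues. Functions in $D_r$ are extended by zero and regarded as elements of $H^1(\bR)$.

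\subsection{A local problem with a free constant}

We consider the problem
\begin{equation}\label{free}
(L_0^r-\mu)w+\tau p_r=0,\qquad(w,\tau)\in D_r\times\bC .
\end{equation}
The eigenfunctions of $L^r$ correspond to its nonzero solutions with $\tau=\pi_r(w)$.

\begin{lemma}\label{lem:compact}
Let $r_n\to\infty$ and $\mu_n\to\mu$, with $\real\mu>-\nu$. Let $(w_n,\tau_n)$ solve \eqref{free} for $(r_n,\mu_n)$, with $\|w_n\|_{H^1}+|\tau_n|=1$. Then there is $k\ne0$ such that, along a subsequence, $\tau_n\to k\mu$, and $w_n\to kp_\infty$ weakly in $H^1(\bR)$ and locally uniformly.
\end{lemma}

\begin{proof}
Along a subsequence, $(w_n,\tau_n)$ has a limit $(w,\tau)$ in this sense. By Theorem~\ref{th:conv}, $(L_0^\infty-\mu)w+\tau p_\infty=0$ in the sense of distributions. So $w\in H^2(\bR)$, and $(w,\tau)=k(p_\infty,\mu)$ by Lemma~\ref{lem:limit}.

To see that $k\neq0$, multiply \eqref{free} by $\overline{w_n}$, integrate and take real parts:
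\[
\|w_n'\|_2^2+\int\big(\real\mu_n-f'(\Phi_{r_n})\big)|w_n|^2\,dx=\real\big(\tau_n\langle p_{r_n},\overline{w_n}\rangle\big).
\]
Since $\real\mu>-\beta$ and $\Phi_{r_n}\to\Phi_\infty$ uniformly, there are $\delta,R>0$ such that $\real\mu_n-f'(\Phi_{r_n})\ge\delta$ for $|x|\ge R$ and large $n$. Hence
\[
\|w_n'\|_2^2+\delta\|w_n\|_2^2\le C\int_{-R}^R|w_n|^2\,dx+C|\tau_n| .
\]
If $k=0$, then $\tau_n$ and the right hand side tend to $0$, contrary to the normalization.
\end{proof}

\begin{proposition}\label{prop:E}
Let $K$ be a compact subset of $\{\real\mu>-\nu\}$. For all large $r$ and all $\mu\in K$, the solutions of \eqref{free} are the multiples of a single pair $(w_\mu,\tau_\mu)$ with $w_\mu(0)=p_\infty(0)$. This pair is real for real $\mu$, and extends holomorphically in $\mu$ to a neighbourhood of $K$. The function $E_r(\mu)=\tau_\mu-\pi_r(w_\mu)$ satisfies
\begin{equation}\label{E}
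(L^r-\mu)w_\mu=-E_r(\mu)\,p_r ,
\end{equation}
its zeros in $K$ are exactly the eigenvalues of $L^r$ in $K$, and
\begin{equation}\label{Elimit}
\max_{\mu\in K}|E_r(\mu)-\mu|\to0\qquad\text{as }r\to\infty .
\end{equation}
\end{proposition}

\begin{proof}
For large $r$ and $\mu\in K$, no nonzero solution of \eqref{free} has $w(0)=0$. Indeed, a sequence of such solutions would contradict Lemma~\ref{lem:compact}, because $kp_\infty(0)\ne0$.

Given $(\xi,\tau)\in\bC^2$, solve the differential equation in \eqref{free} with initial data $w(a)=0$, $w'(a)=\xi$. The solution $w\in C^2[a,b]$ is linear in $(\xi,\tau)$ and entire in $\mu$. So the map $(\xi,\tau)\mapsto(w(b),w(0))$ is a $2\times2$ matrix, entire in $\mu$ and real for real $\mu$. We have just seen that it is injective for $\mu\in K$. Applying its inverse to $(0,p_\infty(0))$ gives the pair $(w_\mu,\tau_\mu)$ with the stated properties.

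Identity \eqref{E} is \eqref{free} rewritten. A nonzero multiple of $(w_\mu,\tau_\mu)$ satisfies $\tau=\pi_r(w)$ exactly when $E_r(\mu)=0$, which identifies the eigenvalues.

For \eqref{Elimit}, take any $r_n\to\infty$ and $\mu_n\to\mu$ in $K$. Let $(w_n,\tau_n)$ be the corresponding pairs and $N_n=\|w_n\|_{H^1}+|\tau_n|$. By Lemma~\ref{lem:compact}, along a subsequence $(w_n,\tau_n)/N_n$ tends to $k(p_\infty,\mu)$ with $k\neq0$. Evaluation at $x=0$ gives $1/N_n\to k$. Hence $\tau_n\to\mu$ and $w_n\to p_\infty$ weakly in $H^1$. Since $p_{r_n}\to p_\infty$ in $L^2$ and $\langle p_\infty',p_\infty\rangle=0$,
\[
E_{r_n}(\mu_n)\to\mu-\pi_\infty(p_\infty)=\mu
\]
along this subsequence. As $K$ is compact, this proves \eqref{Elimit}.
\end{proof}

The position of the small eigenvalue is decided by one value of $E_r$.

\begin{lemma}\label{lem:sign}
In the setting of Proposition~\ref{prop:E}, if $0\in K$ then $E_r(0)>0$.
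\end{lemma}

\begin{proof}
Let $(w,\tau)$ be the real pair corresponding to $\mu=0$. Integration by parts and \eqref{ode} give
\begin{align*}
\langle w'',p_r\rangle&=\theta_r\big(w'(b)-w'(a)\big)-\langle w',p_r'\rangle,\\
\langle f'(\Phi_r)w,p_r\rangle&=-\langle w',f(\Phi_r)\rangle=\langle w',p_r'\rangle+c_r\langle w',p_r\rangle .
\end{align*}
The other two terms of $\langle L^rw,p_r\rangle$ are $c_r\langle w',p_r\rangle$ and $-2c_r\langle w',p_r\rangle$. Only the boundary term survives in the sum, and \eqref{E} yields
\begin{equation}\label{boundary}
E_r(0)\,\|p_r\|_2^2=\theta_r\big(w'(a)-w'(b)\big).
\end{equation}
By \eqref{wronskian}, the function $W=e^{c_rx}p_r^2\,(w/p_r)'$ has derivative $-\tau e^{c_rx}p_r^2$, so it is monotone. The quotient $w/p_r$ vanishes at $a$ and $b$ and is positive at $0$. Thus $W$ is positive somewhere in $(a,0)$ and negative somewhere in $(0,b)$. It follows that $W(a)>0>W(b)$, that is, $w'(a)>0>w'(b)$. Now \eqref{boundary} gives the result.
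\end{proof}

\subsection{Location of the spectrum and asymptotic stability}

We can now prove the main result, which is \cite[Theorem 5.9]{ALZ}.

\begin{theorem}\label{th:main}
Assume \eqref{bistable} and let $0<\veps<\nu$. There is $r_0$ such that for all $r\ge r_0$
\[
\sigma(L^r)\cap\{\real\mu>-\nu+\veps\}=\{s(r)\},
\]
where $s(r)$ is a real, negative, algebraically simple eigenvalue, and $s(r)\to0$ as $r\to\infty$. For $r\ge r_0$, the equilibrium $\Phi_r$ of \eqref{interval} is exponentially asymptotically stable under perturbations in $H_0^1(a,b)$.
\end{theorem}

\begin{proof}
Let $L^rw=\mu w$ with $\|w\|_2=1$ and $\real\mu\ge-\nu$. By \eqref{lower},
\[
\big|\,\mu+\|w'\|_2^2\,\big|\le C(1+\|w'\|_2).
\]
Taking the real part bounds $\|w'\|_2$, and then $|\mu|<M$ for some $M>\nu$ independent of $r$. So all eigenvalues with $\real\mu>-\nu+\veps$ lie in
\[
\Omega=\{\mu:\ \real\mu>-\nu+\veps,\ |\mu|<M\}.
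\]

Apply Proposition~\ref{prop:E} with $K=\overline\Omega$. For large $r$ we have $|E_r(\mu)-\mu|<|\mu|$ on $\partial\Omega$. By Rouch\'e's theorem, $E_r$ has exactly one zero $s=s(r)$ in $\Omega$, and $E_r'(s)\ne0$. Moreover $|s|=|E_r(s)-s|\to0$ by \eqref{Elimit}. On $[-\nu+\veps,0]$ the function $E_r$ is real. It is negative at the left end, which lies on $\partial\Omega$, and positive at $0$ by Lemma~\ref{lem:sign}. Hence $s\in(-\nu+\veps,0)$.

The kernel of $L^r-s$ is spanned by $w_s$. Suppose that $(L^r-s)y=w_s$ for some $y\in D_r$. Differentiating \eqref{E} at $\mu=s$, we find that $\dot w=\partial_\mu w_\mu|_{\mu=s}\in D_r$ satisfies $(L^r-s)\dot w=w_s-E_r'(s)p_r$. Therefore
\[
(L^r-s)(y-\dot w)=E_r'(s)\,p_r .
\]
This shows that $y-\dot w$ solves \eqref{free} for $\mu=s$ and some $\tau$, so it is a multiple of $w_s$. The left hand side then vanishes, contrary to $E_r'(s)\ne0$. Thus $s$ is algebraically simple.

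Finally, put $v=\Phi_r+w$ in \eqref{interval}. Since $f\in C^1$ and $\|v_x\|_2^2\ge1/r$, the equation becomes $w_t=L^rw+Q(w)$, where $Q:H_0^1\to L^2$ is $C^1$, $Q(0)=0$ and $Q'(0)=0$. By \eqref{lower}, $L^r$ is a lower order perturbation of the Dirichlet Laplacian, and we have shown that its spectrum lies in $\{\real\mu\le s(r)\}$. The principle of linearized stability \cite[Theorem 5.1.1]{He} therefore applies: for $0<\omega<|s(r)|$ and $\|w(0)\|_{H^1}$ small, the solution is global and
\[
\|w(t)\|_{H^1}\le C_{r,\omega}\,e^{-\omega t}\|w(0)\|_{H^1},\qquad t\ge0 . \qedhere
\]
\end{proof}

\section{Comments and open problems}\label{sec:open}

Theorems~\ref{th:exist} and \ref{th:conv} contain Theorem 4.10 and the convergence results of Section 4.3 of \cite{ALZ}. Section 6 of that paper asks how fast the equilibria converge as the interval grows. Estimate \eqref{rate} gives an exponential bound for the speed and for the orbit, in line with the truncation errors known for connecting orbits with other boundary and phase conditions \cite{Be}.

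As in \cite{ALZ}, the length $r_0$ comes from a compactness argument and is not explicit. The question raised there of whether $L^r$ can have nonreal eigenvalues with positive real part in shorter intervals is not addressed here.

\end{document}
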